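\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\chr}{Chr}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cpt}{Cpt}
\newcommand\s{\subseteq}
\newcommand\rest{\mathbin{\restriction}}
\newcommand\conc{{}^\smallfrown}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathcal P}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\title{The exact extent of global compactness}
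\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35; Secondary 05C63, 03E55}

\begin{document}
\begin{abstract}
Jirattikansakul, Oren and Rinot found a model of $\gch$ with an indecomposable ultrafilter at the successor of each singular cardinal $\lambda$, and deduced compactness for graphs of size $\lambda^+$. We determine how far above $\lambda^+$ such compactness can reach.

From an extendible cardinal, we get a model of $\gch$ in which, for all singular $\lambda$ and regular $\theta\in(\cf(\lambda),\lambda)$, a graph of size at most $\lambda^{+\theta}$ is $\theta$-colorable whenever its subgraphs of size less than $\lambda$ are. The bound is optimal for every $\lambda$ and $\theta$: under $\gch$, their ultrafilters already imply weak square at all singular cardinals, and with it a counterexample of size $\lambda^{+\theta+1}$.
\end{abstract}
\maketitle

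\section{Introduction}

An ultrafilter $U$ over a set $X$ is \emph{$\theta$-indecomposable} iff each function from $X$ to $\theta$ takes fewer than $\theta$ values on some member of $U$. Given an interval $I$, we call $U$ \emph{$I$-indecomposable} iff this holds for all cardinals $\theta\in I$. A filter over $\PP_\lambda(\mu)$ is \emph{fine} iff it contains $\{x\mid\alpha\in x\}$ for each $\alpha<\mu$.

Fine indecomposable ultrafilters let a singular cardinal do some of the work of a strongly compact one. The usual test case is the following statement:
\begin{quote}
$\cpt(\lambda,\mu,\theta)$: if $\mathcal G$ is a graph of size at most $\mu$ whose subgraphs of size less than $\lambda$ all have chromatic number at most $\theta$, then $\chr(\mathcal G)\le\theta$.
\end{quote}

Ben-David and Magidor \cite{BM} forced a uniform $(\aleph_0,\aleph_\omega)$-indecomposable ultrafilter over $\aleph_{\omega+1}$. Shelah \cite{Sh347} used it to get $\cpt(\aleph_\omega,\aleph_{\omega+1},\aleph_n)$ for $0<n<\omega$, and Unger \cite{Un} obtained the analog at $\aleph_{\omega_1+1}$. Jirattikansakul, Oren and Rinot \cite{JOR} then treated all singular cardinals at once, starting from a supercompact. All these results concern objects of size $\lambda^+$; see \cite{FH} for a recent account, and \cite{EH} for results below $\aleph_\omega$. Some bound on the size is needed, by Shelah's constructions of incompact graphs from almost free families \cite{Sh1006,Sh1018}.

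We extend the main theorem of \cite{JOR} from $\lambda^+$ to the largest possible range.

\begin{maintheorem} If an extendible cardinal is consistent, then so is $\zfc+\gch$ together with the following, for every singular cardinal $\lambda$:
\begin{enumerate}
\item for regular $\theta\in(\cf(\lambda),\lambda)$ and $\mu\ge\lambda$, there is a fine $[\theta,\lambda)$-indecomposable ultrafilter over $\PP_\lambda(\mu)$ iff $\mu<\lambda^{+\theta}$;
\item for $0<n<\omega$, any collection of fewer than $\cf(\lambda)$ stationary subsets of $\{\alpha<\lambda^{+n}\mid \cf(\alpha)<\lambda,\ \cf(\alpha)\neq\cf(\lambda)\}$ has a common reflection point;
\item $\square_{\lambda,\cf(\lambda)}$ holds, but $\square_{\lambda,{<}\cf(\lambda)}$ does not;
\item for every cardinal $\theta<\lambda$ with $\cf(\theta)>\cf(\lambda)$, $\cpt(\lambda,\mu,\theta)$ holds iff $\mu\le\lambda^{+\cf(\theta)}$;
\item if $\chr(\mathcal G),\chr(\mathcal H)\ge\lambda$ and at least one of the graphs $\mathcal G,\mathcal H$ has size less than $\lambda^{+\lambda}$, then $\chr(\mathcal G\times\mathcal H)\ge\lambda$.
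\end{enumerate}
\end{maintheorem}

For instance, $\cpt(\aleph_\omega,\aleph_{\omega_n},\aleph_n)$ holds for $0<n<\omega$. The first five clauses of the theorem of \cite{JOR} are the special case in which all objects have size $\lambda^+$ and the stationary sets concentrate on cofinalities above $\cf(\lambda)$. Their sixth clause, on ultrafilter numbers, is derived there from the ultrafilters alone, and we do not repeat it. Clause~(2) reaches the cofinalities below $\cf(\lambda)$ because we construct more than ultrafilters: we get $\cf(\lambda)$-complete filters with a form of normality.

The bounds in (1) and (4) are not artifacts of our forcing. No model of the theorem of \cite{JOR} exceeds them, even at a single cardinal.

\begin{theorem}\label{optimal} Assume $\gch$, and that $\nu^+$ carries a uniform $(\cf(\nu),\nu)$-indecomposable ultrafilter for every singular $\nu$. Then $\square^*_\nu$ holds for every singular $\nu$. Moreover, for every singular $\lambda$ and every infinite cardinal $\theta<\lambda$:
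\begin{enumerate}
\item if $\theta$ is regular and $\mu\ge\lambda^{+\theta}$, then no fine ultrafilter over $\PP_\lambda(\mu)$ is $\theta$-indecomposable;
\item $\cpt(\lambda,\lambda^{+\cf(\theta)+1},\theta)$ fails.
\end{enumerate}
\end{theorem}

In particular, these hypotheses refute the tree property at all successor cardinals.

Our large cardinal assumption is stronger than that of \cite{JOR}. From a supercompact alone, the proof reaches $\lambda^{+k}$ for any fixed $k<\omega$ (Theorem~\ref{fixedk}).

The ultrafilters of \cite{BM,JOR} live in an inner model of an extension by a supercompact Prikry-type forcing. We use only a Radin forcing \cite{Ra,Gi} with interleaved collapses \cite{FW,Cu}, guided by the \emph{gurus} of \cite{JOR}. As in diagonal Prikry forcing \cite{GS}, the measures vary along each $\omega$-block of the generic club, and so does the closure of the collapses. The measures are chosen so that each limit point $\lambda$ stays $\lambda^{+n}$-supercompact after the forcing above it. We then insert $\lambda$ into the stem of the image of a condition, a device familiar from \cite{MS,CFM}, and take a limit along the club. Limits of a similar kind appear in \cite{RYY}.

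The paper is arranged as follows.
\begin{itemize}
\item In Section~\ref{prelim}, we isolate the filters to be constructed and derive their consequences.
\item In Section~\ref{limits}, we prove Theorem~\ref{optimal}.
\item In Section~\ref{points}, we define measure sequences with gurus.
\item In Section~\ref{radin}, we define the forcing, prove the Prikry property and compute the cardinals.
\item In Section~\ref{filters}, we construct the filters at one singular cardinal.
\item In Section~\ref{final}, we prove the Main Theorem.
\item In Section~\ref{concluding}, we treat a single supercompact and state what is left open.
\end{itemize}

\section{Narrow filters and their consequences}\label{prelim}

We write $E^\mu_\theta:=\{\alpha<\mu\mid\cf(\alpha)=\theta\}$, and $\acc(C)$ for the set of nonzero $\alpha<\sup(C)$ with $\sup(C\cap\alpha)=\alpha$. For a filter $F$, ``$F$-most'' means all elements of some member of $F$. A \emph{supercompact measure} is a normal fine $\lambda$-complete ultrafilter over some $\PP_\lambda(\mu)$. Its \emph{projection} is its image under $x\mapsto x\cap\lambda$.

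\begin{definition} For infinite cardinals $\rho<\lambda$, a filter $F$ over $X$ is \emph{$(\rho,\lambda)$-narrow} iff each function from $X$ to a set of size less than $\lambda$ takes at most $\rho$ values on some member of $F$.
\end{definition}

Narrowness passes to images and to larger filters. An ultrafilter is $(\rho,\lambda)$-narrow iff it is $(\rho,\lambda)$-indecomposable: consider a member on which the given function has a range of least size.

A $(\rho,\lambda)$-narrow filter is closed under intersections of decreasing sequences $\langle B_i\mid i<\theta\rangle$ of regular length $\theta\in(\rho,\lambda)$. Indeed, send $x$ to the least $i$ with $x\notin B_i$, or to $0$ if there is none. This map is bounded by some $i^*<\theta$ on a member $B$ of the filter, and then $B\cap B_{i^*}\s\bigcap_{i<\theta}B_i$.

\begin{definition} Let $\lambda$ be singular and $\mu>\lambda$ be regular. A filter over $\PP_\lambda(\mu)$ is \emph{almost supercompact} iff it is fine, $\cf(\lambda)$-complete and $(\cf(\lambda),\lambda)$-narrow, and each choice function takes at most $\lambda$ values on some member of the filter.
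\end{definition}

\begin{lemma}\label{sum} Assume $\gch$, and that $\PP_\sigma(\sigma^{+n})$ carries an almost supercompact filter whenever $\sigma$ is singular and $0<n<\omega$. If $\lambda$ is singular, $\cf(\lambda)\le\rho<\lambda$ and $\mu<\lambda^{+\rho^+}$, then $\PP_\lambda(\mu)$ carries a fine $(\rho,\lambda)$-narrow ultrafilter.
\end{lemma}
\begin{proof} We induct on $\mu$. For $\mu<\lambda$ a principal ultrafilter works. Otherwise, let $\sigma$ be the largest limit cardinal $\le\mu$. Then $\lambda\le\sigma$ and $\cf(\sigma)\le\rho$, so there is a fine $(\rho,\sigma)$-narrow ultrafilter $U$ over $\PP_\sigma(\mu)$. For each $x\in\PP_\sigma(\mu)$, the induction hypothesis gives a fine $(\rho,\lambda)$-narrow ultrafilter $U_x$ over $\PP_\lambda(x)$. Then
$$U^*:=\{Y\s\PP_\lambda(\mu)\mid Y\cap\PP_\lambda(x)\in U_x\text{ for $U$-most }x\}$$
is a fine ultrafilter. Given $f:\PP_\lambda(\mu)\to\theta$ with $\theta<\lambda$, pick $T_x\in[\theta]^{\le\rho}$ with $f^{-1}[T_x]\cap\PP_\lambda(x)\in U_x$. As $2^\theta<\sigma$, the map $x\mapsto T_x$ takes at most $\rho$ values on a member of $U$. Their union $T$ has size at most $\rho$, and $f^{-1}[T]\in U^*$.
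\end{proof}

\subsection{Chromatic numbers}
The arguments for Clauses (2) and (3) below are due to Shelah and Hajnal, respectively; see \cite[\S2]{JOR}.

\begin{lemma}\label{graphs} Let $\lambda$ be a strong limit, $U$ a $(\rho,\lambda)$-narrow ultrafilter over $X$, and $\theta<\lambda$ an infinite cardinal.
\begin{enumerate}
\item There are at most $\theta^\rho$ functions from $X$ to $\theta$, modulo $U$.
\end{enumerate}
If in addition $X=\PP_\lambda(\mu)$, $U$ is fine and $\mathcal G$ is a graph of size at most $\mu$, then:
\begin{enumerate}[resume]
\item if all subgraphs of $\mathcal G$ of size less than $\lambda$ are $\theta$-colorable, then $\chr(\mathcal G)\le\theta^\rho$;
\item if $\chr(\mathcal H)\ge\lambda$ and $\chr(\mathcal G\times\mathcal H)\le\theta$, then $\chr(\mathcal G)<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Given $f_\xi:X\to\theta$ for $\xi<(\theta^\rho)^+$, the map $x\mapsto\langle f_\xi(x)\rangle_\xi$ takes at most $\rho$ values on some $Y\in U$. Pick one $x\in Y$ for each value. Two of the $f_\xi$ agree at all chosen points, and hence on $Y$.

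(2) Assume that the vertices are elements of $\mu$, and for each $x$ fix a proper $\theta$-coloring $c_x$ of the subgraph induced on $x$. Color a vertex $\alpha$ by the class of $x\mapsto c_x(\alpha)$ modulo $U$. This is a proper coloring by fineness. Now apply (1).

(3) Let $c$ be a proper $\theta$-coloring of the product, and $x$ a set of fewer than $\lambda$ vertices of $\mathcal G$. As $\theta^{|x|}<\chr(\mathcal H)$, some edge $\{y,y'\}$ of $\mathcal H$ satisfies $c(\alpha,y)=c(\alpha,y')$ for all $\alpha\in x$. Then $\alpha\mapsto c(\alpha,y)$ is proper on $x$. By (2), $\chr(\mathcal G)\le\theta^\rho<\lambda$.
\end{proof}

\subsection{Stationary reflection}
Call a filter over a regular uncountable $\mu$ \emph{weakly normal} iff it contains all final segments and each regressive function is bounded on one of its members. The next lemma is standard.

\begin{lemma}\label{reflect} A weakly normal filter $D$ over $\mu$ contains all clubs. If $\theta$ is regular and $D$ is closed under intersections of decreasing $\theta$-sequences, then each stationary $S\s E^\mu_\theta$ reflects at $D$-most $\beta$.
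\end{lemma}
\begin{proof} For a club $E$, apply weak normality to the map $\beta\mapsto\sup(E\cap\beta)$ on $\mu\setminus E$.

For each limit $\beta$ fix a club $C_\beta\s\beta$ such that $\acc(C_\beta)\cap S=\emptyset$ unless $S$ reflects at $\beta$. For each $\gamma<\mu$ there is $g(\gamma)<\mu$ such that $\min(C_\beta\setminus\gamma)<g(\gamma)$ for $D$-most $\beta$. Take $\delta\in S$ closed under $g$. The sets $\{\beta\mid C_\beta\cap[\gamma,\delta)\ne\emptyset\}$ for $\gamma<\delta$ decrease and lie in $D$. Hence $\delta\in\acc(C_\beta)$ for $D$-most $\beta$.
\end{proof}

\begin{corollary}\label{simult} If $\PP_\lambda(\mu)$ carries an almost supercompact filter, then any collection of fewer than $\cf(\lambda)$ stationary subsets of $\{\alpha<\mu\mid\cf(\alpha)<\lambda,\ \cf(\alpha)\ne\cf(\lambda)\}$ has a common reflection point.
\end{corollary}
\begin{proof} Let $D$ be the image of the filter under $x\mapsto\sup(x)$. If $g$ is regressive, choose $f(x)\in x$ above $g(\sup(x))$. Since $f$ is bounded in $\mu$ on a member of the filter, $D$ is weakly normal.

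Shrink each stationary set so that it has a fixed cofinality $\theta$. Lemma~\ref{reflect} applies, by completeness if $\theta<\cf(\lambda)$ and by narrowness if $\theta>\cf(\lambda)$. So each of the sets reflects at $D$-most points, and $D$ is $\cf(\lambda)$-complete.
\end{proof}

\subsection{Squares}
Recall that $\square_{\nu,\chi}$ asserts the existence of nonempty families $\mathcal C_\delta$, for limit $\delta<\nu^+$, of at most $\chi$ clubs in $\delta$ of order type at most $\nu$, such that $C\cap\gamma\in\mathcal C_\gamma$ whenever $C\in\mathcal C_\delta$ and $\gamma\in\acc(C)$. Weak square $\square^*_\nu$ is $\square_{\nu,\nu}$. Under $\gch$ it holds for every regular $\nu$. We write $\square^B_\lambda$ for Baumgartner's partial square, as in \cite[\S2]{JOR}.

\begin{fact}[{\cite{AC,CFM}; see \cite[\S2]{JOR}}]\label{squares}\leavevmode
\begin{enumerate}
\item Under $\gch$, for inaccessible $\lambda$, $\square^B_\lambda$ is forced by a $\lambda$-directed closed, $(\lambda+1)$-strategically closed poset $\mathbb B_\lambda$ of size $\lambda^+$.
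\item If $\lambda$ is inaccessible and $\square^B_\lambda$ holds, then $\square_{\lambda,\cf(\lambda)}$ holds in every outer model with the same $\lambda^+$ in which $\lambda$ is a singular cardinal.
\item If $\lambda$ is singular and $\square_{\lambda,{<}\cf(\lambda)}$ holds, then each stationary subset of $\lambda^+$ has a nonreflecting stationary subset.
\end{enumerate}
\end{fact}

\section{The limits of compactness}\label{limits}

\begin{fact}[Kanamori, \cite{Ka}]\label{kanamori} Let $U$ be a uniform ultrafilter over a regular $\mu$, and $\omega\le\sigma<\mu$. If $U$ contains no point-finite family of $\sigma$ sets, then $U$ has a least unbounded function. The image of $U$ under that function is weakly normal.
\end{fact}

\begin{fact}[{Shelah; see \cite[\S3]{Ei}}]\label{approach} Suppose that $\tau$ is inaccessible, or that $\tau=\chi^+$ and $\square^*_\chi$ holds. There is a sequence $\langle a_\xi\mid\xi<\tau\rangle$ such that every singular $\varepsilon$ in some club of $\tau$ has a cofinal subset of type $\cf(\varepsilon)$ whose proper initial segments all lie in $\{a_\xi\mid\xi<\varepsilon\}$.
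\end{fact}

\begin{theorem}\label{weaksquare} Under the hypotheses of Theorem~\ref{optimal}, for every singular $\nu$ there is a $\square^*_\nu$-sequence whose clubs have size less than $\nu$.
\end{theorem}
\begin{proof} We induct on $\nu$. Put $\theta:=\cf(\nu)$, and let $U$ be a uniform $(\theta,\nu)$-narrow ultrafilter over $\nu^+$. No family $\langle A_\xi\mid\xi<\theta^+\rangle$ in $U$ is point-finite, since otherwise $\beta\mapsto\{\xi\mid\beta\in A_\xi\}$ would contradict narrowness. By Fact~\ref{kanamori} we may assume that $U$ is weakly normal. Lemma~\ref{reflect} gives:
\begin{itemize}
\item[$(*)$] for regular $\sigma\in(\theta,\nu)$, each stationary subset of $E^{\nu^+}_\sigma$ reflects at $U$-most $\beta$. In particular, $\cf(\beta)>\sigma$ for $U$-most $\beta$.
\end{itemize}

Fix increasing cardinals $\langle\nu_i\mid i<\theta\rangle$ cofinal in $\nu$. Write each $\beta<\nu^+$ as an increasing union of sets $b_{i,\beta}$ of size at most $\nu_i$, and recursively put $D(i,\beta):=b_{i,\beta}\cup\bigcup_{\alpha\in b_{i,\beta}}D(i,\alpha)$. Then $|D(i,\beta)|\le\nu_i$, and $\alpha\in D(i,\beta)$ implies $D(i,\alpha)\s D(i,\beta)$. For $\alpha<\beta$, let $d(\alpha,\beta)$ be the least $i$ with $\alpha\in D(i,\beta)$.

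The first step follows Shelah's derivation of approachability from reflection \cite{Sh108}.

\begin{claim} $U$-most $\beta$ have a cofinal subset $A_\beta$ on whose pairs $d$ is constant.
\end{claim}
\begin{proof} By $(*)$, and as $U$ contains the clubs, it suffices to show for each regular $\sigma\in(\theta,\nu)$ that the set $N$ of points of $E^{\nu^+}_\sigma$ with no such subset is nonstationary.

Otherwise, $N$ reflects at some $\beta$ with $\tau:=\cf(\beta)>\sigma^+$. As $\tau<\nu$, Fact~\ref{approach} applies to $\tau$, by $\gch$ and the induction hypothesis. Let $\pi:\tau\to\beta$ be increasing, continuous and cofinal, and put $d'(\xi,\eta):=d(\pi(\xi),\pi(\eta))$. Take an elementary submodel $M$ of a large $H_\Theta$, containing $d'$ and $\langle a_\xi\mid\xi<\tau\rangle$, such that $\varepsilon:=M\cap\tau$ is an ordinal above $\sigma$ in the club of Fact~\ref{approach} and $\pi(\varepsilon)\in N$. There is an increasing cofinal map $a:\sigma\to\varepsilon$ whose proper initial segments are in $M$. Also ${}^{<\sigma}\theta\s M$, by $\gch$.

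For $l<\sigma$, let $\xi_l$ be the least $\xi$ above $a(l)$ and all earlier $\xi_{l'}$ such that $d'(\xi_{l'},\xi)=d'(\xi_{l'},\varepsilon)$ for all $l'<l$. Inductively, $\varepsilon$ is such a $\xi$, and $\xi_l$ is definable from $d'$, $a\rest(l+1)$ and a member of ${}^l\theta$. So $\xi_l\in M$, that is, $\xi_l<\varepsilon$. For $\sigma$ many $l$ the value $d'(\xi_l,\varepsilon)$ is the same. The corresponding $\pi(\xi_l)$ show that $\pi(\varepsilon)\notin N$, a contradiction.
\end{proof}

We now consider only such $\beta$. For $\alpha<\beta$ put $\xi(\alpha,\beta):=\min(A_\beta\setminus(\alpha+1))$. By Lemma~\ref{graphs}(1), there are a cofinal $T\s\nu^+$ and a map $\iota:\nu^+\to\theta$ such that, for each $\alpha\in T$, $d(\alpha,\xi(\alpha,\beta))\le\iota(\beta)$ for $U$-most $\beta$. Increase $\iota$ so that $\iota(\beta)$ is at least the constant value of $d$ on $A_\beta$, and set
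$$x_\beta:=\{\alpha<\beta\mid d(\alpha,\xi(\alpha,\beta))\le\iota(\beta)\}.$$
Each $\alpha\in T$ belongs to $x_\beta$ for $U$-most $\beta$. For $\alpha<\gamma<\beta$, the ordinal $\xi(\alpha,\beta)$ either equals $\xi(\gamma,\beta)$ or lies in $D(\iota(\beta),\xi(\gamma,\beta))$. Hence
$$x_\beta\cap\gamma\s D(\iota(\beta),\xi(\gamma,\beta)).$$

By weak normality, pick $g(\gamma)<\nu^+$ with $\xi(\gamma,\beta)<g(\gamma)$ for $U$-most $\beta$. Let $\mathcal A_\gamma$ consist of the subsets of $\gamma$ that have size less than $\theta$ or are contained in some $D(i,\xi)$ with $i<\theta$ and $\xi<g(\gamma)$. Then $|\mathcal A_\gamma|\le\nu$. Call a set $c$ \emph{covered} iff $c\s x_\beta$ for $U$-most $\beta$. If $c$ is covered, then $c\cap\gamma\in\mathcal A_\gamma$ for \emph{every} $\gamma<\nu^+$.

\begin{claim} There is a club $E\s\nu^+$ of limit ordinals such that each $\delta\in E$ with $\cf(\delta)>\theta$ has a covered cofinal subset.
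\end{claim}
\begin{proof} Let $Z$ be the set of ordinals with a covered cofinal subset. Suppose that $\delta\in\acc(T)$ and $\cf(\delta)>2^\theta$, and take a cofinal $c\s T\cap\delta$ of type $\cf(\delta)$. The map $\beta\mapsto x_\beta\cap c$ takes at most $\theta$ values on some $B\in U$. These values cut $c$ into at most $2^\theta$ atoms, one of which, say $c'$, is cofinal. Fix $\alpha\in c'$. Then $c'\s x_\beta$ whenever $\beta\in B$ and $\alpha\in x_\beta$. So $c'$ is covered, and $\acc(c')\s Z$.

Thus $\nu^+\setminus Z$ reflects at no such $\delta$. Since $U$-most $\delta$ are of this kind, $(*)$ shows that $E^{\nu^+}_\sigma\setminus Z$ is nonstationary for each regular $\sigma\in(\theta,\nu)$.
\end{proof}

Every $\delta\in E$ therefore has a cofinal subset $c_\delta$ of size less than $\nu$ with $c_\delta\cap\gamma\in\mathcal A_\gamma$ for all $\gamma<\delta$; when $\cf(\delta)\le\theta$, any cofinal set of type $\cf(\delta)$ will do. Add $c_\delta$ to $\mathcal A_\delta$.

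Let $e$ enumerate $E$ increasingly. For limit $\eta$ and $c$ cofinal in $e(\eta)$, let $c^*$ be the closure in $\eta$ of $\{\xi<\eta\mid c\cap[e(\xi),e(\xi+1))\ne\emptyset\}$. Put
$$\mathcal C_\eta:=\{c^*\mid c\text{ is cofinal in }e(\eta)\text{ and }c\cap\gamma\in\mathcal A_\gamma\text{ for all }\gamma\le e(\eta)\}.$$
This is a nonempty family of at most $\nu$ clubs, each of size less than $\nu$. If $\bar\eta\in\acc(c^*)$, then $c\cap e(\bar\eta)$ is cofinal in $e(\bar\eta)$ and $c^*\cap\bar\eta=(c\cap e(\bar\eta))^*\in\mathcal C_{\bar\eta}$.
\end{proof}

The next consequence of weak square is known \cite{CFM}. We include the short proof.

\begin{lemma}\label{free} Let $\nu$ be singular of cofinality $\rho$, with a $\square^*_\nu$-sequence as above. There are functions $f_\alpha:\rho\to\nu$, for $\alpha<\nu^+$, and $h_\delta:\delta\to\rho$, for $\delta<\nu^+$, such that $f_\alpha(i)<f_\beta(i)$ whenever $\alpha<\beta<\delta$ and $i\ge h_\delta(\alpha),h_\delta(\beta)$.
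\end{lemma}
\begin{proof} Take increasing regular cardinals $\nu_i$, $i<\rho$, cofinal in $\nu$. Any $\nu$ members of $\prod_i\nu_i$ have an eventual bound. So we may choose $f_\alpha\in\prod_i\nu_i$ eventually above each earlier $f_\xi$, and eventually above $\sup_{\xi\in C}f_\xi$ for all $C\in\mathcal C_\gamma$ with $\gamma\le\alpha$.

Define $h_\delta$ by recursion; successor steps are clear. For limit $\delta$, fix $C\in\mathcal C_\delta$ and write $\alpha':=\min(C\setminus(\alpha+1))$. Up to a finite set, $C\cap(\alpha+1)$ is empty or belongs to some $\mathcal C_\gamma$ with $\gamma\le\alpha$. So there is $h_\delta(\alpha)\ge h_{\alpha'}(\alpha)$ such that
$$\sup\{f_\xi(i)\mid\xi\in C\cap(\alpha+1)\}\le f_\alpha(i)<f_{\alpha'}(i)\quad\text{for all }i\ge h_\delta(\alpha).$$
Let $\alpha<\beta<\delta$ and $i\ge h_\delta(\alpha),h_\delta(\beta)$. If $\alpha'=\beta'$, use $h_{\alpha'}$. Otherwise $\alpha'\le\beta$, and $f_\alpha(i)<f_{\alpha'}(i)\le f_\beta(i)$.
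\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}] Weak square is given by Theorem~\ref{weaksquare}. Apply Lemma~\ref{free} with $\rho:=\cf(\theta)$ and $\nu:=\lambda^{+\rho}$.

(1) Here $\rho=\theta$. Suppose that $U$ is a fine $\theta$-indecomposable ultrafilter over $\PP_\lambda(\mu)$. Let $y(x)$ be the set of $\alpha<\nu^+$ such that $f_\alpha(i)\in x$ for cofinally many $i<\theta$. The map $\alpha\mapsto f_\alpha\cap(\theta\times x)$ is injective on $y(x)$. So $|y(x)|<\lambda$, and $y(x)\s\delta(x)$ for some $\delta(x)<\nu^+$.

Each $\alpha$ lies in $y(x)$ for $U$-most $x$. Otherwise, indecomposability would give a single $i$ with $f_\alpha(i)\notin x$ for $U$-most $x$, contradicting fineness. By indecomposability again, there is $i_\alpha<\theta$ with $h_{\delta(x)}(\alpha)\le i_\alpha$ for $U$-most $x$. Pick $\alpha<\beta$ with $i:=i_\alpha=i_\beta$ and $f_\alpha(i)=f_\beta(i)$. For $U$-most $x$, this contradicts the choice of $h_{\delta(x)}$.

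(2) We use a variant of the constructions of \cite{Sh1006}. The vertices are the pairs $(\alpha,s)\in\nu^+\times{}^\rho\theta$. Join $(\alpha,s)$ to $(\beta,t)$ iff $\alpha\neq\beta$ and some $i<\rho$ satisfies $f_\alpha(i)=f_\beta(i)$ and $s\rest i\ne t\rest i$.

On $\delta\times{}^\rho\theta$, for $\delta<\nu^+$, color $(\alpha,s)$ by $s\rest h_\delta(\alpha)$. This uses $\theta^{<\rho}=\theta$ colors. Suppose that $(\alpha,s)$ and $(\beta,t)$ get the same color, $\alpha\neq\beta$ and $f_\alpha(i)=f_\beta(i)$. Then $i<h_\delta(\alpha)=h_\delta(\beta)$, so $s\rest i=t\rest i$. Thus every subgraph of size at most $\nu$ is $\theta$-colorable.

Now let $c$ be any coloring of all vertices with $\theta$ colors. As $2^{\theta^\rho}<\nu$, the function $c(\alpha,\cdot)$ is the same for all $\alpha$ in a set $A$ of size $\nu^+$. As $\theta^\rho>\theta$, it takes the same value at some $s\ne t$. Fix $i$ with $s\rest i\ne t\rest i$, and distinct $\alpha,\beta\in A$ with $f_\alpha(i)=f_\beta(i)$. Then $(\alpha,s)$ and $(\beta,t)$ form a monochromatic edge.
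\end{proof}

\section{Measure sequences with gurus}\label{points}

Assume $\gch$ from now on, and fix a positive integer $k$. The Main Theorem uses $k=1$.

We define objects called \emph{points}. Each point $w$ has an inaccessible cardinal $\kappa_w$ and an \emph{index} $n_w<\omega$. We write $X_\alpha$ for the set of points $w$ with $\kappa_w<\alpha$, and put
$$\sigma_w:=\kappa_w^{+(k+n_w+1)},\qquad \C(w,\alpha):=\col(\sigma_w,{<}\alpha).$$

\begin{definition} Let $\alpha$ be inaccessible, and suppose that $X_\alpha\s V_\alpha$ has been defined. A \emph{guru} for $\alpha$ is a set $K\s\prod_{w\in X_\alpha}\C(w,\alpha)$ such that:
\begin{itemize}
\item[(G1)] for every family $\langle h_z\mid z\in V_\alpha\rangle$ in $K$, there are $h\in K$ and a club $E\s\alpha$ with $h(w)\supseteq h_z(w)$ whenever $\kappa_w\in E$ and $z\in V_{\kappa_w}$;
\item[(G2)] given dense sets $D(w)\s\C(w,\alpha)$, some $h\in K$ has $h(w)\in D(w)$ for all $w\in X_\alpha$.
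\end{itemize}
There are two kinds of points with cardinal $\alpha$.

A \emph{successor point} is a pair $\langle\alpha,n\rangle$ with $0<n<\omega$. Its index is $n$.

A \emph{limit point} is a triple $u=\langle\alpha,K,\langle U_i\mid0<i<\ell\rangle\rangle$, where $K$ is a guru for $\alpha$, $\omega\le\ell<\alpha^{++}$, and each $U_i$ is an $\alpha$-complete ultrafilter over $X_\alpha$ in whose ultrapower the identity function represents
$$u\rest i:=\begin{cases}\langle\alpha,i\rangle,&i<\omega;\\ \langle\alpha,K,\langle U_{i'}\mid 0<i'<i\rangle\rangle,&i\ge\omega.\end{cases}$$
Its index is $0$. We write $K_u:=K$, $U^u_i:=U_i$ and $F_u:=\bigcap_iU_i$.
\end{definition}

For a successor point $w$, put $F_w=K_w:=\{\emptyset\}$. For $A\s X_\alpha$ and $h\in K$, let $A\rest w$ and $h\rest w$ be their restrictions to $X_{\kappa_w}$. We identify $U_n$, for finite $n$, with the corresponding normal measure over $\alpha$. \L o\'s's theorem gives the following.

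\begin{lemma}\label{los} Let $u$ be a limit point as above. Each $U_i$ contains $\{w\mid\kappa_w\in E\}$ for every club $E\s\alpha$, and is closed under diagonal intersections $\{w\mid\forall z\in V_{\kappa_w}\,(w\in A_z)\}$. If $i$ is finite, $U_i$ concentrates on successor points of index $i$. If $i$ is infinite, it concentrates on limit points, and:
\begin{enumerate}
\item if $B\in F_{u\rest i}$ and $h\in K$, then $(B\rest w,h\rest w)\in F_w\times K_w$ for $U_i$-most $w$;
\item every choice of pairs $(B_w,h_w)\in F_w\times K_w$ has this form modulo $U_i$;
\item if $B\in U_{i'}$ with $i'<i$, then $B\rest w$ is in a measure of $w$ for $U_i$-most $w$.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}[cf.~\cite{JOR}] Every inaccessible $\alpha$ has a guru.
\end{lemma}
\begin{proof} Each $\C(w,\alpha)$ is $\alpha$-cc, so the assignments of a maximal antichain of $\C(w,\alpha)$ to each $w\in X_\alpha$ can be listed in type $\alpha^+$. We build $\langle h_\xi\mid\xi<\alpha^+\rangle$ such that, for $\eta<\xi$, $h_\eta(w)\s h_\xi(w)$ whenever $\kappa_w$ is in a suitable club.

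At stage $\xi$, index the earlier functions by elements of $V_\alpha$. For $\kappa_w$ in a diagonal intersection of clubs, those indexed in $V_{\kappa_w}$ have values at $w$ forming a chain of size less than $\sigma_w$. Let $h_\xi(w)$ extend its union. For all $w$, also make $h_\xi(w)$ extend a member of the $\xi^{\text{th}}$ antichain at $w$. This gives (G2), and another diagonal intersection gives (G1).
\end{proof}

\begin{lemma}\label{sequence} Let $j:V\to M$ be elementary with critical point $\kappa$ and ${}^{\kappa^+}M\s M$, and let $U_1,U_2,\ldots$ be normal measures over $\kappa$. There is a limit point $u$ with $\kappa_u=\kappa$ such that:
\begin{enumerate}
\item $U^u_n=U_n$ for $0<n<\omega$;
\item $U^u_i=\{A\s X_\kappa\mid u\rest i\in j(A)\}$ for infinite $i$;
\item $u\in j(A)$ for all $A\in F_u$.
\end{enumerate}
\end{lemma}
\begin{proof} Fix a guru. We use (1) and (2) to define $u\rest i$ and $U_i$ for all $i<\kappa^{++}$. Suppose that $u\rest i$ is a limit point. Since $H_{\kappa^{++}}\s M$, it is a limit point in $M$, so $U_i$ is an ultrafilter over $X_\kappa$. Let $N$ be its ultrapower. The factor map $N\to M$ fixes all ordinals up to and including $\kappa^+$, so it is the identity on $(H_{\kappa^{++}})^N$. It sends $[\mathrm{id}]$ to $u\rest i$, and hence $[\mathrm{id}]=u\rest i$. So the recursion continues.

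The filters $F_{u\rest i}$ decrease and have size $\kappa^+$. Hence $F_{u\rest\ell}\s U_\ell$ for some infinite $\ell<\kappa^{++}$, and $u:=u\rest\ell$ satisfies (3).
\end{proof}

\section{Diagonal Radin forcing with gurus}\label{radin}

Besides the points we use a \emph{root} $o$, with $\kappa_o:=\omega$ and $n_o:=0$. It belongs to no $X_\alpha$.

\begin{definition} Let $v$ be a point or the root, and $u$ a point with $\kappa_v<\kappa_u$. Conditions in $\R(v,u)$ have the form
$$p=\langle c_{w_0},(w_1,A_{w_1},h_{w_1}),c_{w_1},\ldots,c_{w_{m-1}},(w_m,A_{w_m},h_{w_m})\rangle,$$
where $w_0=v$, $w_m=u$, and for each $i<m$:
\begin{itemize}
\item $w_{i+1}$ is a point and $\kappa_{w_i}<\kappa_{w_{i+1}}$;
\item $c_{w_i}\in\C(w_i,\kappa_{w_{i+1}})$, $A_{w_{i+1}}\in F_{w_{i+1}}$ and $h_{w_{i+1}}\in K_{w_{i+1}}$;
\item if $w_{i+1}$ is a successor point, then $n_{w_{i+1}}=n_{w_i}+1$.
\end{itemize}
We call $w_0,\ldots,w_m$ the \emph{points of $p$}, and mark the components of $p$ by a superscript.

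Let $q\le p$ iff each point of $p$ is a point of $q$, $c^q_w\supseteq c^p_w$ for each point $w\neq u$ of $p$, and the following holds. If $w\ne v$ is a point of $q$ and $w'$ is the first point of $p$ with $\kappa_{w'}\ge\kappa_w$, then:
\begin{itemize}
\item $A^q_w\s A^p_{w'}$, and $h^q_w(x)\supseteq h^p_{w'}(x)$ for all $x\in A^q_w$;
\item if $w\neq w'$, then $w\in A^p_{w'}$ and $c^q_w\supseteq h^p_{w'}(w)$.
\end{itemize}
We write $q\le^*p$ iff in addition $q$ and $p$ have the same points.
\end{definition}

A condition is \emph{pure} iff $m=1$. Its \emph{lower part} is obtained by deleting the last triple, and belongs to $V_{\kappa_u}$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item The conditions of $\R(v,u)$ with a given intermediate point $w$ form an open set isomorphic to $\R(v,w)\times\R(w,u)$. Also $|\R(v,w)|\le\kappa_w^+<\sigma_w$.
\item Fewer than $\sigma_v$ conditions with the same points and pairwise compatible collapse components have a common $\le^*$-extension. In particular, $\R(v,u)$ is $\kappa_u^+$-cc.
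\item Let $w,w'$ be consecutive points of $p$, with $w'$ a limit point. If $X\in U^{w'}_i$, where $i$ is infinite or $i=n_w+1$, then $p$ can be extended by inserting a single member of $X$ between $w$ and $w'$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) is immediate. For (2), take unions of the collapse components, bound the functions using (G1), and intersect the measure-one sets with a large set on which the bound works.

For (3), choose $x\in X\cap A_{w'}$ with $w,c_w\in V_{\kappa_x}$, and let $c_x:=h_{w'}(x)$. If $i$ is finite, take $x$ of index $i$. Otherwise use Lemma~\ref{los}(1) to attach $(A_{w'}\rest x,h_{w'}\rest x)$ to $x$.
\end{proof}

\subsection{The Prikry property}
Say that a lower part $s$ \emph{yields} a statement $\varphi$ iff some condition with lower part $s$ forces $\varphi$.

\begin{lemma}\label{key} Let $u$ be a limit point, $s$ a lower part for $\R(v,u)$, $h\in K_u$ and $X\in U^u_i$. Suppose that for each $x\in X$, some lower part $s_x=s\conc\langle(x,B_x,h_x),h(x)\rangle$ yields $\varphi$. Then $s$ yields $\varphi$.
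\end{lemma}
\begin{proof} Let $p_x=s_x\conc\langle(u,A_x,g_x)\rangle$ force $\varphi$.

$\blacktriangleright$ If $i$ is infinite, use Lemma~\ref{los}(2) to shrink $X$ to a set of limit points and to find $B\in F_{u\rest i}$ and $h'\in K_u$ with $(B_x,h_x)=(B\rest x,h'\rest x)$ for all $x\in X$. Let $B^*$ consist of those $w\in B$ that are successor points or satisfy $B\rest w\in F_w$.

$\blacktriangleright$ If $i$ is finite, shrink $X$ to a set of successor points of index $i$. Note that the last point of $s$ has index $i-1$. Let $B=B^*$ be the set of successor points in $X_{\kappa_u}$ of index other than $i$, and let $h':=h$.

Let $Y$ be the set of limit points $w\in X_{\kappa_u}$ such that $X\rest w$ is in a measure of $w$. By Lemma~\ref{los}, $B^*\cup X\cup Y\in F_u$. Using (G1) and a diagonal intersection, find $g\in K_u$ and $A\in F_u$ with $A\s B^*\cup X\cup Y$ such that, for every $w\in A$:
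\begin{itemize}
\item $g(w)\supseteq h(w)\cup h'(w)$;
\item $w\in A_x$ and $g(w)\supseteq g_x(w)$ for all $x\in X\rest w$.
\end{itemize}
It suffices to show that each $q\le s\conc\langle(u,A,g)\rangle$ is compatible with some $p_x$.

Let $w$ be the first point of $q$ above the points of $s$ that is not in $B^*$. If $w\notin X$, then $w\in Y\cup\{u\}$, and Lemma~\ref{basic}(3) inserts a member of $X$ immediately before $w$. For finite $i$ this is legitimate, because no member of $B^*$ can directly follow the last point of $s$. So we may assume that $w=x\in X$.

For each point $y$ of $q$ above the points of $s$, shrink $A^q_y$ as follows. If $\kappa_y\le\kappa_x$, intersect it with $B$. If $\kappa_y>\kappa_x$, remove all $z$ with $\kappa_z\le\kappa_x$. The result is a condition. The points strictly between $s$ and $x$ lie in $B_x$, so the two properties of $A$ and $g$ show that this condition extends $p_x$.
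\end{proof}

\begin{theorem}\label{prikry} Let $p\in\R(v,u)$.
\begin{enumerate}
\item Each forcing statement $\varphi$ is decided by some $q\le^*p$.
\item Let $\mathbb S$ be a poset, $|\mathbb S|,\theta<\sigma_v$, and $\tau$ an $\mathbb S\times\R(v,u)$-name for a subset of $\theta$. Then there are $q\le^*p$ and an $\mathbb S$-name $\tau'$ such that $q$ forces $\tau=\tau'$.
\end{enumerate}
\end{theorem}
\begin{proof} Clause (2) follows from (1) for the $\le^*$-extensions of $p$. Indeed, by Lemma~\ref{basic}(2), some $q\le^*p$ decides all statements ``$s\Vdash_{\mathbb S}\xi\in\tau$'' for $s\in\mathbb S$ and $\xi<\theta$. The positive decisions define $\tau'$.

Next we prove (1) for pure $p$. If $u$ is a successor point, every extension of $p$ is a $\le^*$-extension, so assume that $u$ is a limit point. Call a lower part \emph{decisive} iff it yields $\varphi$ or $\neg\varphi$.

For $x\in X_{\kappa_u}$ above $v$, let $D(x)$ be the set of $d\in\C(x,\kappa_u)$ such that, for each $t\in\R(v,x)$, either $t\conc\langle d\rangle$ is decisive or no $t\conc\langle d'\rangle$ with $d'\supseteq d$ is. This set is dense, as $|\R(v,x)|<\sigma_x$. Take $h\in K_u$ with $h(x)\in D(x)$ for all such $x$.

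For an indecisive $s$, let $A_s$ be the set of $x$ for which no lower part of the form $s\conc\langle(x,B,g),h(x)\rangle$ is decisive. By Lemma~\ref{key}, $A_s\in F_u$. Choose $p^*\le^*p$ with the same lower part, such that $A^{p^*}_u$ is contained in the diagonal intersection of the $A_s$, and $h^{p^*}_u(x)\supseteq h(x)$ for $x\in A^{p^*}_u$.

Suppose that no $\langle c\rangle$ with $c\supseteq c^p_v$ is decisive. We show by induction on the length that no extension of $p^*$ has a decisive lower part, which is absurd. Let $s\conc\langle(x,B,g),d\rangle$ be the lower part of such an extension. Then $s$ is indecisive by induction, and $s\in V_{\kappa_x}$. So $x\in A_s$, and $s\conc\langle(x,B,g),h(x)\rangle$ is indecisive. Since $d\supseteq h(x)\in D(x)$, the induction step follows. Hence some $\langle c\rangle$ with $c\supseteq c^p_v$ is decisive, and Lemma~\ref{basic}(2) gives the required $q$.

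Finally, we prove (1) in general by induction on $\kappa_u$. Factor a non-pure $p$ as $(p_0,p_1)\in\R(v,w)\times\R(w,u)$ with $p_1$ pure. By (2) for $p_1$, some $q_1\le^*p_1$ reduces the truth value of $\varphi$ to an $\R(v,w)$-name. By induction, some $q_0\le^*p_0$ decides this name.
\end{proof}

\subsection{The cardinal structure}
Let $u$ be a limit point and $G\s\R(v,u)$ be generic. The \emph{points of $G$} are those of its members. For such a point $w$, let $G\rest w$ be the induced generic for $\R(v,w)$; it is trivial for $w=v$.

\begin{proposition}\label{cardinals}\leavevmode
\begin{enumerate}
\item Each point $w\ne u$ of $G$ has a next point $w^+$, which is a successor point of index $n_w+1$, and $G$ induces a generic $g_w\s\C(w,\kappa_{w^+})$.
\item The set of all $\kappa_w$, for $w$ a point of $G$, is closed. Its accumulation points are the $\kappa_w$ for the limit points $w\neq v$ of $G$.
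\item For each point $w$ of $G$, all bounded subsets of $\sigma_w$ in $V[G]$ lie in $V[G\rest w]$.
\item $V[G]\models\gch$, and the collapsed cardinals are exactly those in the intervals $(\sigma_w,\kappa_{w^+})$.
\end{enumerate}
\end{proposition}
\begin{proof} (1) and (2) follow by density from Lemma~\ref{basic}(3). For closure, if $\gamma\in(\kappa_v,\kappa_u)$ is not the cardinal of a point of $p$, remove all $x$ with $\kappa_x\le\gamma$ from the set attached to the first point above $\gamma$. Clause (3) follows from Lemma~\ref{basic}(1) and Theorem~\ref{prikry}(2).

We prove the analog of (4) for each $V[G\rest w]$, by induction. The model $V[G\rest w^+]$ is an extension by the product of $\C(w,\kappa_{w^+})$ with a poset of size less than $\sigma_w$. This settles cardinals and powers from $\sigma_w$ on, while below $\sigma_w$ we use (3). For a limit point $w$, (3) and the induction hypothesis apply below $\kappa_w$. From $\kappa_w$ on, use that $\R(v,w)$ is $\kappa_w^+$-cc and has size at most $\kappa_w^+$.
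\end{proof}

\section{From supercompact measures to filters}\label{filters}

\begin{lemma}\label{master} Let $u$ be a limit point, and $j:V\to M$ be elementary with critical point $\lambda=\kappa_u$ and ${}^{\lambda^+}M\s M$. Suppose that $v$ is a point of $M$ with $\kappa_v=\lambda$, and that $v\in j(A)$ for all $A\in F_u$. Then some $r\in\R(v,j(u))^M$ extends
$$\langle j(h)(v),(j(u),j(A),j(h))\rangle$$
for all $A\in F_u$ and $h\in K_u$.
\end{lemma}
\begin{proof} By (G1), any two members of $K_u$ are compatible on a set in $F_u$. So the values $j(h)(v)$ are pairwise compatible. The displayed conditions form a set in $M$ of size at most $\lambda^+<\sigma_v$. Apply Lemma~\ref{basic}(2) in $M$.
\end{proof}

\begin{corollary}\label{inacc} For $u$ as in Lemma~\ref{sequence}, $\R(o,u)$ forces that $\kappa$ is inaccessible.
\end{corollary}
\begin{proof} Only regularity needs a proof. Take $r$ from Lemma~\ref{master} with $v:=u$. In $M$, factoring at $u$, we have $(q,r)\le j(q)$ for all $q\in\R(o,u)$. Suppose that $p$ forces $\dot f:\theta\to\kappa$ to be cofinal, where $\theta<\kappa$. If $q\le p$ forces $\dot f(\xi)=\gamma$, then $(q,r)$ forces $j(\dot f)(\xi)=\gamma$. By density, $(p,r)$ forces the range of $j(\dot f)$ to be contained in $\kappa$. But $j(p)$ forces it to be cofinal in $j(\kappa)$.
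\end{proof}

\begin{theorem}\label{local} Let $u$ be a limit point, $\lambda:=\kappa_u$, and $\mu:=\lambda^{+m}$ with $0<m<\omega$. Suppose that for all large enough $n<\omega$, $U^u_n$ is the projection of a supercompact measure over $\PP_\lambda(\mu)$. Let $G\s\R(o,u)$ be generic. If $\lambda$ is singular in $V[G]$, then $\PP_\lambda(\mu)$ carries an almost supercompact filter there.
\end{theorem}
\begin{proof} Write $\R:=\R(o,u)$ and $X:=\PP_\lambda(\mu)^V$. It suffices to find such a filter over $X$. Fix $n^*\ge m$ such that the hypothesis holds for all $n>n^*$. Call $w\in X_\lambda$ \emph{ready} iff $n_w\ge n^*$ and $w$ occurs in a condition of $\R$. The ready points of $G$ are cofinal in $\lambda$, by Proposition~\ref{cardinals}.

Call an $\R$-name $\dot f$ \emph{admissible} iff, for some $\theta<\lambda$, it is forced to be a function on $X$ with $\dot f(x)\in x\cup\theta$ for all $x$. By $\gch$ and the $\lambda^+$-cc, there are only $\mu^+$ admissible names, up to forced equality.

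Work in $V$, and fix a ready $w$. Let $j_w:V\to M_w$ be the ultrapower by a supercompact measure over $X$ with projection $U^u_{n_w+1}$. Put $e_w:=j_w\rest\mu$ and $a_w:=j_w[\mu]$; both are in $M_w$. The point $v_w:=\langle\lambda,n_w+1\rangle$ lies in $j_w(A)$ for all $A\in F_u$. In $M_w$, the conditions of $j_w(\R)$ in which $v_w$ directly follows $w$ form an open set isomorphic to $\mathbb S_w\times\mathbb T_w$, where
$$\mathbb S_w:=\R(o,w)\times\C(w,\lambda),\qquad\mathbb T_w:=\R(v_w,j_w(u))^{M_w}.$$
The elements of $\mathbb S_w$ are just the lower parts for $\R$ whose last point is $w$. Let $r^w_0\in\mathbb T_w$ be given by Lemma~\ref{master}. Then
\begin{equation}\label{below}
(s,r^w_0)\le j_w(p)\quad\text{whenever $p\in\R$ has lower part }s\in\mathbb S_w.
\end{equation}

We have $|\mathbb S_w|=\lambda$, ${}^\mu M_w\s M_w$, and $\sigma_{v_w}>\mu$ in $M_w$ because $w$ is ready. By Lemma~\ref{basic}(2) and Theorem~\ref{prikry}(2), we may build a $\le^*$-decreasing sequence $\langle r^w_\xi\mid\xi<\mu^+\rangle$ with the following property. For each admissible $\dot f$ there is an $\mathbb S_w$-name $\tau_w(\dot f)$ for an ordinal below $\mu$ such that
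\begin{equation}\label{reduce}
r^w_\xi\Vdash j_w(\dot f)(a_w)=e_w(\tau_w(\dot f))\quad\text{for all large enough }\xi.
\end{equation}

As $\mathbb S_w$ is $\lambda$-cc, $\tau_w(\dot f)$ is decided by the members of a maximal antichain contained in $\R(o,w)\times\C(w,\beta)$, for some $\beta=\beta(w,\dot f)<\lambda$. For fixed $\dot f$, $F_u$-most $y$ satisfy $\beta(w,\dot f)<\kappa_y$ for all ready $w\in X_{\kappa_y}$. By density, so do all large enough points $y$ of $G$.

Now work in $V[G]$. Fix a cofinal set $I$ of ready points of $G$ of order type $\rho:=\cf(\lambda)$. Below, ``almost all $w$'' means all $w$ in a final segment of $I$. For almost all $w$ we have $\beta(w,\dot f)<\kappa_{w^+}$, so the generic filter
$$G_w:=(G\rest w)\times g_w\s\R(o,w)\times\C(w,\kappa_{w^+})$$
meets our antichain. Let $\dot f^*(w)$ be the value of $\tau_w(\dot f)$ forced by a member of $G_w$.

\begin{claim}\label{transfer} Suppose that $g:X\to\theta$ and $\pi:\theta\to\theta'$ are in $V[G]$, with $\theta,\theta'<\lambda$. Let $\dot g$ and $\dot f$ be admissible names for $g$ and $\pi\circ g$. Then $\dot f^*(w)=\pi(\dot g^*(w))$ for almost all $w$.
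\end{claim}
\begin{proof} By Proposition~\ref{cardinals}(3), $\pi$ has an $\R(o,y)$-name $\dot\pi\in V_\lambda$, for some point $y\ne u$ of $G$. Take $p\in G$ that has $y$ as a point and forces $\dot g:X\to\theta$ and $\dot f=\dot\pi\circ\dot g$. Let $w\in I$ lie above the lower part of $p$, with $\dot f^*(w)$ and $\dot g^*(w)$ defined.

Every strong enough $s\in G_w$ is the lower part of an extension of $p$. By \eqref{below}, $(s,r^w_\xi)\le j_w(p)$. Since $j_w$ fixes $\dot\pi$ and all ordinals below $\lambda$, it follows from \eqref{reduce} that $(s,r^w_\xi)$ forces $\tau_w(\dot g)<\theta$ and $\tau_w(\dot f)=\dot\pi(\tau_w(\dot g))$, for large $\xi$. Choose $s\in G_w$ that also decides $\tau_w(\dot g)$, $\tau_w(\dot f)$ and the value of $\dot\pi$ at $\dot g^*(w)$. The claim follows.
\end{proof}

Taking $\pi$ to be the identity, we see that for $g:X\to\theta<\lambda$, the function $g^*:=\dot g^*$ is independent of the name, up to agreement at almost all $w$. With $\chi_Y$ the characteristic function of $Y$, define
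$$\mathcal F:=\{Y\s X\mid\chi_Y^*(w)=1\text{ for almost all }w\}.$$
For canonical names, \eqref{reduce} shows that $\emptyset\notin\mathcal F$ and that $\{x\mid\alpha\in x\}\in\mathcal F$ for all $\alpha<\mu$. Claim~\ref{transfer}, applied with $\pi:=\chi_Z$, shows that for $g:X\to\theta<\lambda$ and $Z\s\theta$,
\begin{equation}\label{image}
g^{-1}[Z]\in\mathcal F\iff g^*(w)\in Z\text{ for almost all }w.
\end{equation}

As $\lambda$ is a strong limit, any fewer than $\rho$ subsets of $X$ are preimages under a single such $g$. So \eqref{image} implies that $\mathcal F$ is upward closed and $\rho$-complete. Taking for $Z$ the set of values of $g^*$ on a final segment of $I$, we see that $\mathcal F$ is $(\rho,\lambda)$-narrow.

Finally, let $f$ be a choice function, with admissible name $\dot f$. Let $Z\in V$ be the set of all possible values of $\tau_w(\dot f)$, over all ready $w$. Then $|Z|\le\lambda$. By \eqref{reduce}, $r^w_\xi$ forces $j_w(\dot f)(a_w)\in j_w(Z)$ for large $\xi$. So if $\dot\chi$ is the natural name for the characteristic function of $f^{-1}[Z]$, then each $\tau_w(\dot\chi)$ is forced to be $1$. Thus $f^{-1}[Z]\in\mathcal F$.
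\end{proof}

\section{The final model}\label{final}

In this section $k=1$. For inaccessible cardinals $\alpha=\nu_0<\nu_1<\cdots<\nu_r$, write $\vec\nu:=\langle\nu_1,\ldots,\nu_r\rangle$ and
$$\mathbb Q(\alpha,\vec\nu):=\prod_{i<r}\col(\nu_i^{+(i+2)},{<}\nu_{i+1}).$$
This is the part of the Radin forcing that lies between a limit point and the $r^{\text{th}}$ point after it. It is weakly homogeneous and $\alpha^{++}$-directed closed, and it preserves $\gch$.

\subsection{The ground model}

\begin{lemma}\label{prep} If an extendible cardinal is consistent, then so is the following. $\gch$ holds, and there is an elementary $j:V\to M$ with critical point $\kappa$ and ${}^{\kappa^+}M\s M$ such that, in $M$:
\begin{enumerate}
\item $\square^B_\kappa$ holds;
\item for all inaccessible $\kappa=\nu_0<\cdots<\nu_r<j(\kappa)$, $\mathbb Q(\kappa,\vec\nu)$ forces that $\kappa$ is $\nu_r$-supercompact.
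\end{enumerate}
\end{lemma}
\begin{proof} By \cite{Ts}, we may start with a model $V_0$ of $\gch$ in which $\kappa$ is extendible. Take an elementary $e:V_\eta\to V_\zeta$ with critical point $\kappa$ and $\kappa+\omega<\eta<e(\kappa)$. Since $\kappa$ is supercompact and $e(\kappa)$ is inaccessible, $\kappa$ is supercompact in $V_{e(\kappa)}$. Let $j_0:V_0\to M_0$ be the ultrapower by the measure over $\PP_\kappa(\kappa^+)$ derived from $e$. The two embeddings induce the same normal measure, so $\kappa$ is supercompact in $N:=(V_{j_0(\kappa)})^{M_0}$. Let $L:\kappa\to V_\kappa$ be a Laver function in $N$.

Define an Easton-support iteration $\mathbb P_\kappa$ that acts at the inaccessible $\alpha<\kappa$ with $L[\alpha]\s V_\alpha$. If $L(\alpha)=(\dot{\mathbb Q},\gamma)$, where $\dot{\mathbb Q}$ names an $\alpha$-directed closed poset that forces $\gch$, use the lottery sum of $\dot{\mathbb Q}$ and $\mathbb B_\alpha$. Otherwise use $\mathbb B_\alpha$. This iteration preserves $\gch$. Laver's argument \cite{La} shows that, over $N$, $\kappa$ is supercompact after $\mathbb P_\kappa$ followed by any $\kappa$-directed closed poset that forces $\gch$.

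Let $V:=V_0[H*b]$ be an extension by $\mathbb P_\kappa*\dot{\mathbb B}_\kappa$. At stage $\kappa$ of $j_0(\mathbb P_\kappa*\dot{\mathbb B}_\kappa)$, choose $\mathbb B_\kappa$ and use $b$. In $V$, the model $M_0[H*b]$ is closed under $\kappa^+$-sequences, the rest of the iteration is $\kappa^{++}$-closed, and only $\kappa^{++}$ of its dense sets lie in that model. So we can build a generic for it in $V$, working at the last stage below a lower bound for the image of $b$. This lifts $j_0$ to $j:V\to M$, with ${}^{\kappa^+}M\s M$ and (1).

For (2), take $\delta\in(\nu_r,j(\kappa))$ that is Mahlo in $M_0$ and satisfies $j_0(L)[\delta]\s V_\delta$. Below a suitable condition, the stages in $[\kappa,\delta)$ followed by $\mathbb Q(\kappa,\vec\nu)$ form a $\kappa$-directed closed poset in $N[H]$ that forces $\gch$. So $\kappa$ is $\nu_r$-supercompact after it. The later stages are $\delta$-closed, and by Easton's lemma they add no further subsets of $\nu_r$.
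\end{proof}

Fix $j$ as in the lemma. Let $\Phi(\alpha,U,\vec\nu)$ say that $\mathbb Q(\alpha,\vec\nu)$ forces $U$ to be the projection of a supercompact measure over $\PP_\alpha(\nu_r)$.

In $M$, each $\vec\nu$ as in Lemma~\ref{prep}(2) has a normal measure $U$ with $\Phi(\kappa,U,\vec\nu)$, because $\mathbb Q(\kappa,\vec\nu)$ is weakly homogeneous and adds no $\kappa^+$-sequences. There are fewer than $j(\kappa)$ normal measures over $\kappa$ in $M$. We may therefore choose normal measures $U_1,U_2,\ldots$ recursively so that
\begin{equation}\label{choice}
M\models\text{``}\Phi(\kappa,U_n,\vec\nu)\text{ for $j(U_1)\times\cdots\times j(U_{n-1})$-most }\vec\nu\text{''}.
\end{equation}
For $n=1$ the tuple is empty. Let $u$ be obtained from these measures by Lemma~\ref{sequence}.

Call a limit point $w\in X_\kappa$ \emph{good} iff $\square^B_{\kappa_w}$ holds and, for each $n>0$, $\Phi(\kappa_w,U^w_n,\vec\nu)$ holds for $U_1\times\cdots\times U_{n-1}$-most $\vec\nu$. By \eqref{choice} and Lemma~\ref{sequence}(2), each $U^u_i$ with infinite $i$ concentrates on good points.

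A set in a finite product of normal measures contains all increasing tuples from some rectangle of measure-one sets. So for good $w$ there are $H^w_i\in U_i$, for $0<i<\omega$, such that $\Phi(\kappa_w,U^w_n,\vec\nu)$ holds for all $n>0$ and all increasing $\vec\nu\in H^w_1\times\cdots\times H^w_{n-1}$. Let $A^*$ consist of:
\begin{itemize}
\item the good limit points;
\item the successor points $\langle\nu,i\rangle\in X_\kappa$ with $\nu\in H^w_i$ for all good $w\in X_\nu$.
\end{itemize}
By normality, $A^*\in F_u$. Let $G\s\R(o,u)$ be a generic containing a pure condition with measure-one set $A^*$.

\subsection{Filters at all singular cardinals}

\begin{lemma}\label{everywhere} In $V[G]$, for every singular cardinal $\lambda<\kappa$, $\square_{\lambda,\cf(\lambda)}$ holds, and $\PP_\lambda(\lambda^{+m})$ carries an almost supercompact filter whenever $0<m<\omega$.
\end{lemma}
\begin{proof} By Proposition~\ref{cardinals}, $\lambda=\kappa_w$ for a limit point $w$ of $G$, and $\lambda^+$ is preserved. As $w\in A^*$, it is good. Fact~\ref{squares}(2) gives the square.

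Let $W$ be the extension of $V$ by the generic that $G$ induces on $\R(w,u)$, so that $V[G]=W[G\rest w]$. By Proposition~\ref{cardinals}, $W$ satisfies $\gch$ and has no new subsets of $\lambda^+$. Hence $w$ is still a limit point in $W$, with the same poset $\R(o,w)$.

The points of $G$ that come right after $w$ are $\langle\nu_1,1\rangle,\langle\nu_2,2\rangle,\ldots$, and $\nu_i\in H^w_i$ for each $i$. Fix $r\ge m$. The part of $G$ between $w$ and $\langle\nu_r,r\rangle$ is generic for $\mathbb Q(\lambda,\langle\nu_1,\ldots,\nu_r\rangle)$. In the extension of $V$ by that part, $U^w_{r+1}$ is the projection of a supercompact measure over $\PP_\lambda(\nu_r)$. By Proposition~\ref{cardinals}(3), $W$ has no further subsets of $\nu_r$, so this remains true in $W$. Moreover, $\nu_r\ge(\lambda^{+m})^W$.

Thus, in $W$, every $U^w_n$ with $m<n<\omega$ is the projection of a supercompact measure over $\PP_\lambda(\lambda^{+m})$. Apply Theorem~\ref{local} in $W$. By the $\lambda^+$-cc, $\lambda^{+m}$ is the same in $W$ and in $V[G]$.
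\end{proof}

\subsection{Summing up}

\begin{proof}[Proof of the Main Theorem] By Corollary~\ref{inacc} and Proposition~\ref{cardinals}, $(V_\kappa)^{V[G]}$ is a model of $\zfc+\gch$. Work there. The conclusion of Lemma~\ref{everywhere} holds at every singular cardinal, so Lemma~\ref{sum} applies.

In particular, taking images under $x\mapsto\sup(x)$ gives a uniform $(\cf(\nu),\nu)$-indecomposable ultrafilter over $\nu^+$ for each singular $\nu$. Theorem~\ref{optimal} then yields the ``only if'' parts of (1) and (4). Fix a singular $\lambda$.

(1) If $\mu=\lambda^{+\gamma}$ with $\gamma<\theta$, apply Lemma~\ref{sum} with $\rho:=\max\{|\gamma|,\cf(\lambda)\}<\theta$.

(2) This is Corollary~\ref{simult}.

(3) Combine Lemma~\ref{everywhere}, Clause~(2) and Fact~\ref{squares}(3).

(4) If $\mu<\lambda^{+\cf(\theta)}$, then Lemma~\ref{sum} applies with some $\rho<\cf(\theta)$. By $\gch$, $\theta^\rho=\theta$, so Lemma~\ref{graphs}(2) gives $\cpt(\lambda,\mu,\theta)$. The vertices of a graph of size $\lambda^{+\cf(\theta)}$ split into $\cf(\theta)$ sets of smaller size, which we color with disjoint palettes.

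(5) If $\mathcal G$ has size $\mu<\lambda^{+\lambda}$, then Lemma~\ref{sum} applies with some $\rho<\lambda$. Now use Lemma~\ref{graphs}(3).
\end{proof}

\section{Concluding remarks}\label{concluding}

Extendibility was needed only to keep $\lambda$ supercompact across the collapses above it. If the first $k$ successors of $\lambda$ are left untouched, the hypothesis of \cite{JOR} suffices.

\begin{theorem}\label{fixedk} Let $0<k<\omega$. If a supercompact cardinal is consistent, then so is $\zfc+\gch$ together with the following, for every singular $\lambda$: Clause~\textup{(3)} of the Main Theorem holds, Clause~\textup{(2)} holds for $n\le k$, and Clauses \textup{(1)}, \textup{(4)} and \textup{(5)} hold for sizes up to $\lambda^{+k}$.
\end{theorem}
\begin{proof} Start with $\gch$ and a supercompact $\kappa$, and force as in Lemma~\ref{prep} with a genuine Laver function. Then $\gch$ and $\square^B_\kappa$ hold, and $\kappa$ remains supercompact. Let each $U_n$ be the projection of one fixed supercompact measure over $\PP_\kappa(\kappa^{+k})$. Apply Lemma~\ref{sequence} to a $\kappa^{+(k+1)}$-supercompactness embedding, whose target model contains that measure.

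There is now a set $A^*\in F_u$ such that, for each limit point $w\in A^*$, $\square^B_{\kappa_w}$ holds and all $U^w_n$ with finite $n$ are projections of supercompact measures over $\PP_{\kappa_w}(\kappa_w^{+k})$. Force with $\R(o,u)$ below $A^*$, using the parameter $k$. As $\R(w,u)$ adds no subsets of $\kappa_w^{+k}$, the proof of Lemma~\ref{everywhere} works for $m\le k$. Conclude by Lemma~\ref{graphs}, Corollary~\ref{simult} and Fact~\ref{squares}.
\end{proof}

Theorem~\ref{optimal} closes the range in Clauses (1) and (4), but we have no matching bounds for Clauses (2) and (5). We do not know whether Clause~(1) is consistent with Clause~(5) for graphs of arbitrary size. Nor do we know whether it is consistent with reflection for all stationary subsets of each $\lambda^+$, including those of cofinality $\cf(\lambda)$; see \cite{Or} for such reflection at a single cardinal.

\end{document}
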